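\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\X}{\mathcal{X}}
\title{Flexible sets and a nearly sharp star-free condition for $k$-trees in highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-tree of a graph is a spanning tree of maximum degree at most $k$.
Maezawa, Ozeki, Yamamoto and Yashima proved that $j$-connected $K_{1,j(k-2)+2}$-free graphs have $k$-trees when $k\ge j$.
For $j\ge4$ and $k\ge j+4$, we replace $j(k-2)+2$ by $j(k-1)-1$, which is within one of the best possible value.
For $k\ge j\ge5$, we obtain $j(k-1)-2$.
For all $j\ge2$ and $k\ge3$, we show that the best possible value is $j(k-1)-O(\sqrt j)$.
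The proofs rest on an induction showing that a connected vertex set with a small boundary can serve as a connection between its neighbors.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs.
We write $d_G(v)$ for the degree of a vertex $v$ in a graph $G$.
A graph is {\it $K_{1,t}$-free} if none of its induced subgraphs is isomorphic to $K_{1,t}$.
A {\it $k$-tree} is a spanning tree of maximum degree at most $k$.

Let $t(j,k)$ be the largest $t$ such that every $j$-connected $K_{1,t}$-free graph has a $k$-tree.
The known lower and upper bounds on $t(j,k)$ differ by about $j$.
We reduce this difference to $1$ for $k\ge j+4$, and to $O(\sqrt j)$ for every $k\ge3$.

\subsection{The existence of a $k$-tree in star-free graphs}

In 1990, Jackson and Wormald deduced the following from Win's toughness theorem~\cite{Win}.

\begin{theorem}[Jackson and Wormald~\cite{JW}]\label{JW}
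For $j\ge1$ and $k\ge3$, every $j$-connected $K_{1,j(k-2)+1}$-free graph has a $k$-tree.
\end{theorem}

Maezawa, Ozeki, Yamamoto and Yashima gained one in this bound by decomposing the graph into spiders, and they proposed a stronger statement.

\begin{theorem}[Maezawa et al.~\cite{MOYY}]\label{MOYY}
For $k\ge j\ge1$, every $j$-connected $K_{1,j(k-2)+2}$-free graph has a $k$-tree.
\end{theorem}

\begin{conjecture}[Maezawa et al.~\cite{MOYY}]\label{conj}
For $j\ge1$ and $k\ge2$, every $j$-connected $K_{1,j(k-1)+1}$-free graph has a $k$-tree.
\end{conjecture}

Our main theorem improves Theorem~\ref{MOYY} whenever $k\ge j\ge5$, and also when $j=4$ and $k\ge8$.

\begin{theorem}\label{main}
A $j$-connected graph $G$ has a $k$-tree if one of the following holds:
\begin{itemize}
\item[(i)] $j\ge4$, $k\ge j+4$, and $G$ is $K_{1,j(k-1)-1}$-free;
\item[(ii)] $k\ge j\ge5$, and $G$ is $K_{1,j(k-1)-2}$-free.
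\end{itemize}
\end{theorem}

The same method works without the assumption $k\ge j$.

\begin{theorem}\label{allk}
Let $j,t\ge1$ and $k\ge3$ be integers.
A $j$-connected $K_{1,t}$-free graph has a $k$-tree if one of the following holds:
\begin{itemize}
\item[(i)] $k\ge4$ and $t\le j(k-1)-1-\frac{j+3}{k-1}$;
\item[(ii)] $t\le j(k-1)-22\sqrt j$.
\end{itemize}
\end{theorem}

\subsection{Sharpness}

Theorem~\ref{allk} confirms Conjecture~\ref{conj} asymptotically for every $k\ge3$.
The conjecture itself is false.

\begin{proposition}\label{sharp}
For $j\ge2$ and $k\ge3$, some $j$-connected $K_{1,j(k-1)+1}$-free graph has no $k$-tree.
If $j\ge3$, it can be chosen with maximum degree $j(k-1)$.
\end{proposition}

For $j\ge3$, this is implicit in the work of Czumaj and Strothmann~\cite{CS}, who showed that the $k$-tree problem is NP-complete for $j$-connected graphs of maximum degree $j(k-1)$.
We include a direct proof, based on Meredith's construction~\cite{M}, which also covers $j=2$.

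Thus $t(j,k)\le j(k-1)$ for $j\ge2$ and $k\ge3$.
In particular, for $k\geq 3$, Theorem~\ref{MOYY} is best possible when $j=2$ and within one of best possible when $j=3$.
Together with Theorem~\ref{main}, we get
\[ j(k-1)-1\le t(j,k)\le j(k-1)\qquad (j\ge2,\ k\ge j+4). \]
For $j\ge3$, we do not decide which of these two values is correct.

\subsection{Application to graphs with bounded maximum degree}

Every $j$-connected graph of maximum degree at most $j(k-2)+2$ has a $k$-tree~\cite{CS}; Hasanvand~\cite{H1} extended this to $j$-edge-connected graphs.
A graph of maximum degree less than $t$ is $K_{1,t}$-free.
Hence our theorems close most of the gap between the positive and negative results of~\cite{CS}.

\begin{corollary}
A $j$-connected graph of maximum degree $\Delta$ has a $k$-tree if $k\ge3$ and $\Delta\le j(k-1)-22\sqrt j-1$, or if $j\ge4$, $k\ge j+4$ and $\Delta\le j(k-1)-2$.
\end{corollary}

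Our proofs start from the obstruction used in toughness arguments: a set $S$ of saturated vertices in an optimal forest.
Those arguments lose up to one unit of degree per vertex of $S$, because the forest may have many edges inside $S$.
We replace such edges by connections through components of $G-S$.
The key lemma says that a component with a small boundary can be used in this way and still accept one more edge at any of its vertices.

\section{Preliminaries}

Let $G$ be a $j$-connected $K_{1,t}$-free graph satisfying one of the four hypotheses in Theorems~\ref{main} and~\ref{allk}, and put
\[ h=k-2,\qquad \alpha=t-1,\qquad \beta=j(k-1)-\alpha. \]
By Theorem~\ref{JW}, we may assume $\beta\le j-1$.
Define $g$ by the following table.
\[
\begin{array}{l|l|c}
\text{statement}&\text{parameters}&g\\ \hline
\text{Theorem \ref{main}(i)}&\beta=2,\ h\ge j+2,\ j\ge4&1\\
\text{Theorem \ref{main}(ii)}&\beta=3,\ h\ge j-2,\ j\ge5&3\\
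\text{Theorem \ref{allk}(i)}&\beta\ge2+(j+3)/(h+1),\ h\ge2,\ j\ge4&j/h\\
\text{Theorem \ref{allk}(ii)}&\beta>22\sqrt j,\ \sqrt j>22&j-4
\end{array}
\]

For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$.
For $v\notin X$, let $\alpha_v(X)$ be the largest size of an independent set of neighbors of $v$ in $X$.
The {\it weight} of $X$ is
\[ w(X)=\sum_{v\notin X}\alpha_v(X)\ \ge\ |N(X)|. \]
We call $X$ {\it light} if $G[X]$ is connected and $w(X)<j+g$.
By the table, a light set has weight at most $2j-3$, and at most $2j-5$ in the last row.

\subsection{Key lemma}

For $B$ disjoint from $X$, an {\it $(X,B)$-tree} is a tree in $G$ with vertex set $X\cup B$, in which every vertex of $B$ is a leaf adjacent to $X$ and every vertex of $X$ has degree at most $k$.
The set $X$ is {\it $B$-flexible} if, for each $x\in X$, there is an $(X,B)$-tree in which $x$ has degree less than $k$.
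This property is preserved when $B$ is replaced by a subset.

Every $B\subseteq N(X)$ with $|B|\le2$ is called {\it admissible} for $X$, with one exception: $k=3$, $|B|=2$, $|X|\ge2$, and only one vertex of $X$ has a neighbor in $B$.
In the exceptional case that vertex has degree $3$ in every $(X,B)$-tree, so $X$ is not $B$-flexible.

\begin{lemma}\label{key}
If $Y$ is light and $P$ is admissible for $Y$, then $Y$ is $P$-flexible.
\end{lemma}

Taking $Y=V(G)$ and $P=\emptyset$ gives Theorems~\ref{main} and~\ref{allk}.

Until the end of Subsection~\ref{sec:allk}, let $(Y,P)$ be a counterexample to Lemma~\ref{key} with $|Y|$ minimum.
Clearly $|Y|\ge2$.
Choose $x_0\in Y$ such that no $(Y,P)$-tree gives $x_0$ degree less than $k$.
Set $f(x_0)=k-1$, and $f(x)=k$ for the other $x\in Y$.

Let $H$ be the following subgraph of $G$ on $Y\cup P$.
It contains $G[Y]$ and has no edge inside $P$.
If $k\ge4$, it contains all edges between $P$ and $Y$.
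If $k=3$, it contains just one edge at each vertex of $P$, and these edges have distinct ends in $Y$; this is possible because $P$ is admissible.

\subsection{Frames}

A {\it frame} is a triple $(S,\X,F)$, where $S\subseteq Y$, $\X$ is a partition of $Y\setminus S$ into sets called {\it members}, and $F$ is a forest with vertex set $S\cup P\cup\X$, such that:
\begin{itemize}
\item no edge of $F$ joins two members, and every edge of $F$ inside $S\cup P$ belongs to $H$;
\item $d_F(p)=1$ for $p\in P$, and $d_F(v)\le f(v)$ for $v\in S$;
\item each member $X$ is $N_F(X)$-flexible, with $H$ and $f$ in place of $G$ and $k$.
\end{itemize}
Frames exist: take $S=Y$ and one edge at each vertex of $P$.

We {\it expand} a frame by replacing each member $X$ and its incident edges with an $(X,N_F(X))$-tree.
The result is a spanning forest of $H$ that respects $f$ and has as many components as $F$.
It is itself a frame with $S=Y$.
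By the choice of $x_0$, no frame has $F$ connected.

A member is {\it loaded} if it contains $x_0$ or is adjacent in $F$ to a vertex of $P$.
A light unloaded member is a {\it pendant} if it has degree one in $F$, and a {\it link} if it has degree two.
The neighbor of a pendant in $F$ is its {\it anchor}.
A frame is {\it optimal} if
\begin{itemize}
\item[(C1)] the number of components of $F$ is minimum;
\item[(C2)] subject to (C1), $|S|$ is minimum;
\item[(C3)] subject to (C1) and (C2), the number of links is maximum.
\end{itemize}

The next lemma adapts the exchange argument of Win~\cite{Win}; see also \cite{ENV,FR,H2}.

\begin{lemma}\label{win}
In a frame satisfying {\rm(C1)} and {\rm(C2)}, we have $d_F(v)=f(v)$ for all $v\in S$, the members are the vertex sets of the components of $G[Y]-S$, and $S\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $d_F(v)<f(v)$ for some $v\in S$.
Merge $v$ and the members adjacent to it in $F$ into one member, and contract the corresponding edges of $F$.
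The new member is flexible, since $v$ is unsaturated and the old members can be expanded independently.
This contradicts (C2).

Every member induces a connected graph.
Suppose that an edge $xx'$ of $G$ joins distinct members $X\ni x$ and $X'\ni x'$.
We can expand the frame so that both $x$ and $x'$ are unsaturated.
Hence, by (C1), $F$ has a path from $X$ to $X'$.
This path avoids $P$ and meets $S$ in a nonempty set $Z$.
Merge $Z$ and all members adjacent to $Z$ in $F$ into one member $X''$, contracting the corresponding subtree of $F$.

A vertex of $X''\setminus Z$ can be made unsaturated within its old member.
For $z\in Z$, expand with $x$ and $x'$ unsaturated, add $xx'$, and delete an edge at $z$ from the resulting cycle, which lies in $X''$.
So $X''$ is flexible, again contradicting (C2).

Finally, $S=\emptyset$ would give $\X=\{Y\}$, and then $F$ would be connected.
\end{proof}

Consider an optimal frame, and put $s=|S|$ and $\omega=|\X|$.
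Regard each link as an edge between its two neighbors in $F$.
This defines a forest $\Lambda$ on $S$.
Let $q$ be the number of its components, so there are $s-q$ links.

Let $F^\circ=F-P$ have $\tau\ge2$ components and $e$ edges inside $S$.
These edges form a forest together with $\Lambda$, so $e\le q-1$.
Let $\ell$ be the number of edges of $F$ between $P$ and $S$, plus one if $x_0\in S$.
Then $\ell\le3$, and at most $3-\ell$ members are loaded.
Counting the edges of $F^\circ$ and the degrees on $S$ gives
\[ e+\sum_{X\in\X}d_{F^\circ}(X)=s+\omega-\tau,\qquad
2e+\sum_{X\in\X}d_{F^\circ}(X)=ks-\ell. \]
Thus $\omega=(h+1)s-\ell+\tau-e$, and so
\begin{equation}\label{omega}
\omega=(h+1)s-q+\xi\quad\text{for some }\xi\ge3-\ell\ge0.
\end{equation}
The two equations also give $\sum_X(2-d_{F^\circ}(X))=hs-\ell+2\tau$.
At most $\tau-1$ members are isolated in $F^\circ$, so at least $hs-\ell+2$ are leaves of $F^\circ$.
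Therefore
\begin{equation}\label{leaves}
\text{at least $hs-1$ members are unloaded leaves of $F$.}
\end{equation}

By \eqref{omega}, $\omega\ge hs+3-\ell$.
If $k=3$ and $s=1$, then $\ell\le2$ by the definition of $H$.
Hence $\omega\ge\max\{2,hs\}$ in all cases.
It follows that $N(X)$ is a cut set of $G$ for each member $X$, so $w(X)\ge|N(X)|\ge j$.

Distinct members are non-adjacent.
Thus $\sum_X\alpha_v(X)\le\alpha$ for $v\in S$, and $\sum_X\alpha_v(X)\le\alpha_v(Y)$ for $v\notin Y$.
Each member has at least $j-s$ neighbors outside $Y$, so $\omega(j-s)\le w(Y)$.
The left side is at least $2j-2$ if $h\ge2$ and $s\le j-1$, and at least $2j-4$ if $h=1$ and $s\le j-2$.
Since $Y$ is light,
\begin{equation}\label{slarge}
s\ge j\ \text{ if }k\ge4,\qquad s\ge j-1\ \text{ if }k=3.
\end{equation}

We now repeat the double count of~\cite{JW}, keeping its error terms.
Define the nonnegative numbers
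\[ \sigma=\sum_{X\in\X}(w(X)-j),\qquad
\eta=\sum_{v\in S}\Bigl(\alpha-\sum_{X\in\X}\alpha_v(X)\Bigr),\qquad
\gamma=\sigma+\eta+j\xi. \]
We have $j\omega+\sigma=\sum_Xw(X)\le\alpha s-\eta+w(Y)$.
By \eqref{omega}, this reads
\begin{equation}\label{budget}
\beta s+\gamma\le jq+w(Y).
\end{equation}
If equality holds, then every vertex of $N(Y)$ has a neighbor in some member.

\subsection{Exchanging links and pendants}

\begin{lemma}\label{marks}
Let $X$ be a pendant or a link of an optimal frame.
There is a set $D(X)$ with $N_F(X)\subseteq D(X)\subseteq N(X)$ and $2j-w(X)\le|D(X)|\le j$, all of whose pairs are admissible for $X$.
If $k\ge4$, we can take $|D(X)|=j$.
\end{lemma}

\begin{proof}
If $k\ge4$ or $|X|=1$, take any $j$-subset of $N(X)$ containing $N_F(X)$.
Suppose that $k=3$ and $|X|\ge2$.
Call $v\in N(X)$ {\it private to $x$} if $x$ is its only neighbor in $X$.
Let $U$ be the set of non-private vertices of $N(X)$, and let $X_1$ be the set of vertices of $X$ with a private neighbor.
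Let $D$ consist of $U$ and one private neighbor of each vertex of $X_1$.
Its pairs are admissible.
Since $X$ is $N_F(X)$-flexible, $N_F(X)$ is admissible, and we can arrange $N_F(X)\subseteq D$.

If $|D|\ge j$, take a $j$-subset containing $N_F(X)$.
Otherwise $X_1=X$, since $X_1\cup U$ would be a cut set of size $|D|<j$ if $X_1\ne X$.
Each $x\in X$ has degree at least $j$, and so has at least $j+1-|D|$ private neighbors.
Hence $w(X)\ge|D|+|X|(j-|D|)\ge2j-|D|$.
\end{proof}

From now on, an optimal frame comes with a choice of these sets, of size $j$ if $k\ge4$.
For $v\in S$, let $m(v)$ be the number of pendants $X$ with $v\in D(X)$.

\begin{lemma}\label{exchange}
In an optimal frame, let $v_1,\dots,v_n\in S$ be distinct, and let $X_1,\dots,X_n$ be distinct pendants.
Suppose that, for each $i$, we have $v_i\in D(X_i)$ and the anchor of $X_i$ is not in $\{v_i,\dots,v_n\}$.
Then there are distinct links $X_1',\dots,X_n'$ with $v_iX_i'\in E(F)$ such that replacing each $v_iX_i'$ by $v_iX_i$ gives an optimal frame, with the same sets $D(X)$.
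\end{lemma}

\begin{proof}
First let $n=1$.
If $F+v_1X_1$ has a cycle, let $v_1u$ be its other edge at $v_1$.
Otherwise let $v_1u$ be any edge of $F^\circ$ at $v_1$.
Such an edge exists, since $d_{F^\circ}(v_1)\ge k-3$ for $k\ge4$ and $d_{F^\circ}(v_1)\ge1$ for $k=3$.
In both cases $u\notin P$.

By the minimality of $Y$, the set $X_1$ is flexible for the pair formed by $v_1$ and its anchor.
So $F+v_1X_1-v_1u$ defines a frame satisfying (C1) and (C2), in which $X_1$ is a link.
Lemma~\ref{win}, applied to this frame, shows that $u\notin S$.
By (C3), $u$ was a link.
It is now a pendant, and the new frame is optimal.

For general $n$, perform this step for $i=1,\dots,n$ in turn.
Before step $i$, the member $X_i$ is still a pendant with its original anchor.
By the assumption on the anchors, no link created earlier is incident with $v_i$.
Thus each step releases a different link of the original frame.
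\end{proof}

If $U\subseteq S$ induces a connected subgraph of $\Lambda$, then
\begin{equation}\label{anchors}
\text{at most $k|U|-2(|U|-1)=h|U|+2$ pendants are anchored in $U$.}
\end{equation}

\begin{lemma}\label{poor}
In an optimal frame, every component $K$ of $\Lambda$ has a vertex $v_K$ with $m(v_K)\le h|V(K)|+2$.
\end{lemma}

\begin{proof}
Suppose not.
Order $V(K)$ as $v_1,\dots,v_n$ so that each set $\{v_i,\dots,v_n\}$ is connected in $\Lambda$.
We can choose the pendants $X_i$ of Lemma~\ref{exchange} greedily, because at most $h(n-i+1)+2+(i-1)\le hn+2$ pendants are excluded at step $i$.
That lemma gives $n$ distinct edges of $K$, which is a tree on $n$ vertices, a contradiction.
\end{proof}

\begin{lemma}\label{count}
If $k\ge4$ and $\min\{j,q\}\le\mu\le j$, then
\[ (\alpha-2)q+\mu(q-1)\le(h+\mu)s+\Bigl(1+\frac{\mu}{g}\Bigr)\gamma. \]
\end{lemma}

\begin{proof}
Let $Q$ be the set of the $q$ vertices $v_K$, so that $\sum_{v\in Q}m(v)\le hs+2q$.
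For each member $X$, we have $\sum_{v\in Q}\alpha_v(X)\le w(X)-|N(X)\setminus Q|$.
This is at most $w(X)-j+|D(X)\cap Q|$ if $X$ is a pendant, and at most $w(X)-j+\mu$ in any case.

At most $\sigma/g$ members are not light.
By \eqref{omega} and \eqref{leaves}, at most $s-q+1+\xi+\sigma/g$ members are not pendants.
Summing over all members, we obtain
\[ \alpha q-\eta\le\sigma+hs+2q+\mu\Bigl(s-q+1+\xi+\frac{\sigma}{g}\Bigr), \]
and the lemma follows.
\end{proof}

\section{Proofs}

In the first two subsections we reach a contradiction for each row of the table.
This proves Lemma~\ref{key}, and hence both theorems.

\subsection{Proof of Theorem~\ref{main}}

Take an optimal frame and put $\mu=\min\{j,q\}$.
In both (i) and (ii), we have $\alpha-2\ge jh$ and $1+\mu/g\le(h+\mu)/\beta$.
Lemma~\ref{count} and \eqref{budget} therefore give
\begin{equation}\label{large}
\beta\bigl(jhq+\mu(q-1)\bigr)\le(h+\mu)\bigl(jq+w(Y)\bigr).
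\end{equation}

\medskip\noindent{\bf Case (i):} $\beta=2$, $h\ge j+2$ and $w(Y)\le j$.

Inequality \eqref{large} yields $hj(q-1)\le\mu(j-2)(q-1)+2j\mu$.
If $q\ge2$, then $\mu\le j$ and $\mu\le2(q-1)$.
One of these two inequalities is strict, because $j\ge4$.
So the right side is less than $j(j+2)(q-1)$, a contradiction.

Thus $q=1$.
By \eqref{slarge} and \eqref{budget}, we have $s=w(Y)=j$ and $\gamma=0$, and equality holds in \eqref{budget}.
Hence every member is light and has exactly $j$ neighbors, $\omega=(h+1)j-1$, and $\ell=3$.
In particular, $x_0\in S$, and $P$ consists of two vertices $p,p'$, both joined to $S$ in $F$.
Call a member $X$ {\it full} if $N(X)=S$.
Any other member has a neighbor outside $Y$, so at most $j$ members are not full.
At least $hj-1\ge j-1$ are full.

We build a new forest on $S\cup P\cup\X$.
Keep the edge at $p'$, and join the vertices of $S$ in a path by using $j-1$ full members as links.
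Each vertex of $S$ can still receive at least $k-4\ge j$ edges.
In total $S$ can receive $kj-2-2(j-1)=hj$ edges, and exactly $hj$ members remain.
Attach each of them to one of its neighbors in $S$, treating the non-full members first.
Finally, by equality in \eqref{budget}, $p$ has a neighbor in some member.
This member is not full, and we join $p$ to it.

Each member now has at most two neighbors in the forest and avoids $x_0$.
By the minimality of $Y$, we have obtained a frame.
Its forest is connected, a contradiction.

\medskip\noindent{\bf Case (ii):} $\beta=3$, $h\ge j-2\ge3$ and $w(Y)\le j+2$.

By \eqref{slarge} and \eqref{budget}, $q\ge2$.
Inequality \eqref{large} yields
\[ h(2jq-j-2)\le\mu\bigl((j-3)q+j+5\bigr). \]
For $q=2$, this gives $9j-6\le6j-2$, which is false.
For $q\ge3$, bound the right side by $j(j-3)q+(j+5)q$ and use $h\ge j-2$.
We get $(j^2-2j-5)q\le j^2-4$, which is false for $j\ge5$.
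\qed

\subsection{Proof of Theorem~\ref{allk}}\label{sec:allk}

\noindent{\bf Case (i):} $h\ge2$, $(h+1)\beta\ge2h+j+5$ and $w(Y)<j(h+1)/h$.

Lemma~\ref{count} with $\mu=j$, combined with \eqref{budget}, gives
\[ \bigl((h+1)\beta-h-j\bigr)s+(j-\beta-2)q\le j+(h+1)w(Y). \]
Since $j-\beta-2\ge-1$ and $q\le s$, the left side is at least $(h+4)s\ge(h+4)j$.
The right side is less than $(h+3+1/h)j$, a contradiction.

\medskip\noindent{\bf Case (ii):} $22\sqrt j<\beta<j$ and $w(Y)\le2j-5$.

Here we choose the frame so that the pendants are spread evenly.
Put
\[ r=\lceil\sqrt j/3\rceil,\qquad \rho=kr,\qquad M=10\rho,\qquad \psi(z)=\frac{M}{\max\{M,z\}}. \]
Choose an optimal frame, together with its sets $D(X)$, that maximizes
\[ \Phi=\sum_{v\in S}\sum_{i=1}^{m(v)}\psi(i). \]
By \eqref{slarge}, $w(Y)\le2s$ and $j\le2s$.
For $v\in S$, let $a(v)=\psi(m(v)+\rho)$ and $b(v)=\psi(m(v)-\rho)$.
Both are at most $1$, and
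\begin{equation}\label{ab}
b(v)\le1.2\,a(v),\qquad m(v)a(v)\le M,\qquad m(v)b(v)\le1.1M.
\end{equation}
For a pendant or link $X$, write $D'(X)=D(X)\cap S$, and let $a(X)$ and $b(X)$ be the sums of $a$ and $b$ over $D'(X)$.
Set
\[ \Psi=\sum_{v\in S}a(v),\qquad A=\sum_{X\text{ link}}a(X). \]
We estimate $A$ from both sides.

Let $Q$ be the set of vertices $v_K$ of Lemma~\ref{poor}, taken over the components $K$ of order at most $r$.
Then $q-s/r\le|Q|\le q$ and $\sum_{v\in Q}m(v)\le ks$.
For $v\in Q$, we have $m(v)\le\rho$ and so $a(v)=1$.

\medskip\noindent{\bf Claim 1.} $A\le2j(\Psi-q)+3.1js/r$.

\smallskip
There is a set $Z_0$ of at most $s/r$ vertices such that all components of $\Lambda-Z_0$ have order at most $r$.
(Root the trees, repeatedly select a lowest vertex whose subtree has more than $r$ vertices, and discard that subtree.)
Put $Z_1=\{v\in S: m(v)\le M+\rho\}\supseteq Q$ and $Z=Z_0\cup Z_1$.

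Let $U$ be the vertex set of a component of $\Lambda-Z$.
For the vertices $v\in U$ in turn, choose distinct pendants $X_v$, anchored outside $U$, with $v\in D(X_v)$ and $b(X_v)$ as small as possible.
By \eqref{anchors}, at most $hr+2+(r-1)\le\rho$ pendants are excluded at each step.
Since $1/(m(v)-\rho)=b(v)/M$,
\[ b(X_v)\le\frac{b(v)}{M}\sum_{X\text{ pendant},\ v\in D(X)}b(X). \]
Lemma~\ref{exchange} turns the pendants $X_v$ into links, and turns distinct links $X_v'$ incident with $U$ into pendants.
Each value $m(u)$ is raised at most $r$ times and lowered at most $r$ times.
As $\psi$ is non-increasing, $\Phi$ changes by at least $\sum_{v\in U}(a(X_v')-b(X_v))$.
By the choice of the frame,
\[ \sum_{v\in U}a(X_v')\le\sum_{v\in U}b(X_v). \]

Apply this to each $U$ separately, always starting from the chosen frame.
No link is incident with two different sets $U$, so we account for $s-|Z|$ distinct links.
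The number of other links is $|Z|-q\le|Z_1\setminus Q|+s/r$, and each has $a(X)\le j$.
Hence
\[ A\le\frac1M\sum_{X\text{ pendant}}\ \sum_{v\in D'(X)\setminus Z}\ \sum_{u\in D'(X)}b(u)b(v)+j|Z_1\setminus Q|+\frac{js}{r}. \]

The terms with $u\in Q$ contribute at most $jks/M=0.1js/r$.
In the other terms, use $b(u)b(v)\le(b(u)^2+b(v)^2)/2$ and charge the two halves to $u$ and $v$.
A vertex $y$ plays each of these two roles at most $jm(y)$ times.
By \eqref{ab}, each role costs it at most $0.55jb(y)$.
A vertex $y\in Z_1\setminus Q$ has $b(y)=1$ and never plays the role of $v$; we also charge it its share $j$ of the term $j|Z_1\setminus Q|$.
So every $y\in S\setminus Q$ is charged at most $1.55jb(y)\le2ja(y)$.
Therefore $A\le2j(\Psi-|Q|)+1.1js/r$, and Claim~1 follows.

\medskip\noindent{\bf Claim 2.} $A\ge\alpha\Psi-2jq+(2\beta-4k-6-M)s$.

\smallskip
Put $D(X)=D'(X)=\emptyset$ for members that are neither pendants nor links.
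For $v\in S$, let $\delta(v)\le\alpha$ be the number of members $X$ with $v\in D(X)$, and put $E=\sum_{v\in S}(\alpha-\delta(v))$.
By \eqref{ab},
\[ A=\sum_{v\in S}a(v)\bigl(\delta(v)-m(v)\bigr)\ge\alpha\Psi-E-Ms. \]
Moreover,
\[ E=\eta+\sum_{X\in\X}\Bigl(\sum_{v\in S}\alpha_v(X)-|D'(X)|\Bigr)\le\eta+\sum_{X\in\X}\bigl(w(X)-|D(X)|\bigr). \]
In the last sum, a pendant or link contributes at most $2(w(X)-j)$, by Lemma~\ref{marks}.
An unloaded leaf that is not light has $w(X)\ge2j-4$, so it contributes at most $2(w(X)-j)+4$; there are at most $ks$ of these.
By \eqref{omega} and \eqref{leaves}, at most $1+\xi$ members remain, and each contributes $(w(X)-j)+j$.
Thus, by \eqref{budget},
\[ E\le2\gamma+4ks+j\le2jq-2\beta s+(4k+6)s, \]
which proves Claim~2.

\medskip
The two claims give
\[ \bigl((k-3)j-\beta\bigr)\Psi+2\beta s\le\bigl(4k+6+10kr+3.1j/r\bigr)s. \]
We have $\Psi\le s$.
By \eqref{budget}, we also have $j\Psi\ge j|Q|\ge(\beta-2-j/r)s$.
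Substituting these bounds, we obtain
\[ (k-2)\beta\le k\bigl(6+10r+j/r\bigr)+0.1j/r. \]
Since $k\le3(k-2)$, $r\le\sqrt j/3+1$ and $j/r\le3\sqrt j$, it follows that $\beta\le48+19.3\sqrt j$.
As $\sqrt j>22$, this contradicts $\beta>22\sqrt j$.
\qed

\subsection{Proof of Proposition~\ref{sharp}}

A {\it gadget} is a copy of $K_{j,j(k-1)-1}$, and its {\it ports} are the $j$ vertices of the first side.
We form $G$ from two or more disjoint gadgets by adding edges between ports of different gadgets, so that the new neighbors of each port form a clique.
Then $G$ is $K_{1,j(k-1)+1}$-free.
Let $R$ be the multigraph obtained by contracting the gadgets.

We first show that if $G$ has a $k$-tree $T$, then $R$ has a Hamiltonian path.
Suppose that $T$ induces $c$ components on a gadget.
They have $jk-1-c$ edges, each with exactly one end at a port.
So at most $c+1$ edges of $T$ leave the gadget.
Each of the $c$ components is met by a leaving edge; hence at most one is met by two, and none by more.
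Contracting these components in all gadgets turns $T$ into a path, to which each gadget contributes at most one inner vertex.
Delete each of the two ends in turn if its gadget is represented elsewhere.
This gives a Hamiltonian path of $R$.

It remains to choose $R$ without a Hamiltonian path so that $G$ is $j$-connected.

\medskip\noindent{\bf Case 1:} $j=2$.

Obtain $R$ from the Petersen graph by replacing each vertex with a triangle and subdividing each original edge once.
Each vertex of $R$ lies in exactly two maximal cliques.
Assign the two ports of its gadget to these cliques, and join ports assigned to the same clique.
Then $G$ arises from a subdivision of $R$ by duplicating vertices of degree two, so it is $2$-connected.

Consider a triangle of $R$ and its three neighbors.
If a Hamiltonian path had no end among these six vertices, its edges in the triangle would form a perfect matching of the triangle, which is impossible.
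There are ten such six-vertex sets, and each vertex lies in at most two.
So $R$ has no Hamiltonian path.

\medskip\noindent{\bf Case 2:} $j\ge3$.

Write $j=2x+y$ with integers $x,y$ satisfying $|x-y|\le1$.
In the Petersen graph, give the edges of a perfect matching multiplicity $y$ and the other edges multiplicity $x$.
The resulting $j$-regular multigraph $R_0$ is $j$-edge-connected.
Indeed, the cut around two adjacent vertices has size at least $2j-2\max\{x,y\}\ge j$.
Every other non-trivial cut contains at least five edges of the Petersen graph, and $5\lfloor j/3\rfloor\ge j$.

To {\it splice} two $j$-regular $j$-edge-connected multigraphs, delete a vertex from each and join the loose edges in pairs.
The result is again $j$-edge-connected.
A cut that splits both parts has at least $j/2$ edges inside each part, and any other cut corresponds to a cut of one of the two multigraphs.

Obtain $R$ by splicing a new copy of $R_0$ at each of three vertices of $R_0$, joining parallel classes to parallel classes of the same size.
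In the underlying simple graph, three edges leave each inserted copy.
If a Hamiltonian path had no end in some copy, it would use exactly two of these edges and yield a Hamiltonian cycle of the Petersen graph.
There are three copies, so $R$ has no Hamiltonian path.

Form $G$ by giving each edge of $R$ its own port at each end.
Then $G$ has maximum degree $j(k-1)$.
Deleting fewer than $j$ vertices leaves every gadget connected and destroys fewer than $j$ edges of $R$.
Hence $G$ is $j$-connected.
\qed

\end{document}
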